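# Beyond a Single Threshold: Sharp Bounds on AUC Disparities When Group Membership Is Imputed

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clinical risk scores are often audited with imputed probabilities in place of race and ethnicity. Existing bounds for such audits treat one decision threshold at a time, and they do not give the sharp range of the area under the ROC curve (AUC). We determine this range for a group's AUC, for the AUC gap between the group and everyone else, and for every metric that improves when cases move up and controls move down. The imputed probabilities may be wrong within a stated margin. We show that all of these bounds depend on the covariates only through two functions of a pair of thresholds. This gives confidence intervals that need no group labels and are valid in finite samples under any working model. They are sharp up to $O(\sqrt{\log n/n})$ plus the classification regret of that model, with no other dependence on the dimension of the covariates. The AUC bounds are values of a nonconvex quadratic program. We prove that it can be solved exactly in quasi-polynomial time, and we give a sorting approximation with a certified error. Deciding whether both groups could reach a given AUC is, by contrast, NP-complete.

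## 1. Auditing Risk Scores When Group Membership Is Missing

An audit of a clinical algorithm compares its performance across groups of patients. When race and ethnicity are not recorded, auditors substitute probabilities from methods such as Bayesian Improved Surname Geocoding (BISG; Elliott et al., 2009). Weighting by these probabilities is statistically biased (Chen et al., 2019). Wastvedt et al. (2024) derived the bias for confusion-matrix metrics of a fixed binary classifier and built a sensitivity analysis around it. They left open the treatment of the score itself, through metrics such as the AUC. We solve that problem here.

### 1.1 Fairness of scores across thresholds

A risk score is typically used at several thresholds, and its fairness is often judged by group-specific ranking metrics (Kallus and Zhou, 2019). A confusion-matrix metric is a ratio of two quantities that are linear in the hidden group labels. The AUC compares two members of the same group, so it is a ratio of quadratic quantities.

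Bounding the ROC curve point by point and integrating does not resolve this, because different points are extremal under different labelings. In Section 4, that approach gives an interval at least nine times too wide.

### 1.2 What proxies can identify

The closest earlier work is by Kallus, Mao and Zhou (2022), who found sharp identified sets for confusion-matrix disparities of a fixed classifier. Ji, Lei and Spector (2023) used duality to obtain inference on such bounds that remains valid under a wrong working model. Their targets are linear in the unknown joint law, or reduce to linear ones by one-dimensional inversion. McCartan et al. (2023) obtain point identification from an exclusion restriction on surnames, which we do not impose.

AUC bounds are known for other kinds of missing information, such as mislabeled outcomes (Fogliato, Chouldechova and G'Sell, 2020) and binned scores (Xu and Tan, 2026). We know of no earlier sharp AUC bounds under hidden group membership.

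## 2. Statistical framework

We observe a score $S$ without atoms, an outcome $Y\in\{0,1\}$ and covariates $Z$, with joint law $P$. People with $Y=1$ are *cases* and the others are *controls*. The hidden variable $A$ equals 1 for *members* of the group of interest and 0 for everyone else.

**Assumption 1.** There are known functions $0\le l\le u\le1$ with $l(Z)\le \Pr(A=1\mid Z)\le u(Z)$.

Exact probabilities correspond to $l=u$, and widening the interval gives a sensitivity analysis. The covariate $Z$ may be high-dimensional, or it may be just the BISG probability.

A *labeled law* is a pair $\Gamma=(\mu,\bar\mu)$, where $\mu$ and $\bar\mu$ are the sub-distributions of $(S,Y)$ among members and nonmembers. Its four *cell masses* are the probabilities of the values of $(A,Y)$. We call $\Gamma$, or $\mu$, *compatible* if it arises from a joint law that has marginal $P$ and satisfies Assumption 1.

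Let $\mathcal C$ be the family of sets
$$C(s,t)=\{Y=1,S>s\}\cup\{Y=0,S\le t\},\qquad s,t\in[-\infty,\infty].$$
This family is closed under finite unions and intersections. Define
$$\Delta(\Gamma,\Gamma')=\sup_{C\in\mathcal C}\max\{(\mu-\mu')(C),\ (\mu'-\mu)(C^c),\ (\bar\mu'-\bar\mu)(C),\ (\bar\mu-\bar\mu')(C^c)\}.$$
Then $\Delta(\Gamma,\Gamma')=0$ means that the cell masses agree and that, under $\Gamma'$, member cases score stochastically higher and member controls lower, with the reverse for nonmembers.

**Definition 1.** A metric $\theta$ is *monotone* if $\Delta(\Gamma,\Gamma')=0$ implies $\theta(\Gamma)\le\theta(\Gamma')$. Given $p>0$, it is *$L$-regular* if $\theta(\Gamma)\le\theta(\Gamma')+L\Delta(\Gamma,\Gamma')$ whenever all cell masses of both laws are at least $p/2$.

Write $\mathrm{AUC}_a$ for the probability that a case from group $A=a$ outscores an independent control from that group. Table 1 gives examples.

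| Metric for members | Monotone | $L$ |
|---|---|---|
| Sensitivity or specificity at any threshold | yes | $4/p$ |
| $\mathrm{AUC}_1$ | yes | $8/p$ |
| Predictive values (with $0/0=1$), ROC ordinates, partial AUC | yes | not claimed |
| Any of these minus its nonmember counterpart | yes | doubled |

*Table 1. Monotone metrics. The constants are verified in Web Appendix B.*

The *sharp bounds* $\theta^-$ and $\theta^+$ are the infimum and supremum of $\theta$ over compatible laws. Replacing $S$ by $-S$ exchanges the two problems, so we concentrate on $\theta^+$.

## 3. Methods for bounding disparities

Proofs are in the supporting information.

### 3.1 Sharp bounds for monotone metrics

For $v\in\{l,u\}$, put
$$q_C(Z)=P(C\mid Z),\qquad h_v(C)=E\min\{v(Z),q_C(Z)\}.$$

**Theorem 1.** Let $\nu$ be a finite measure on $\mathbb R\times\{0,1\}$ and let $\eta\ge0$. The inequalities
$$\nu(C)\le h_u(C)+\eta,\qquad \nu(C^c)\ge El(Z)-h_l(C)-\eta\qquad(C\in\mathcal C)\tag{1}$$
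hold if and only if some compatible $\mu$ satisfies
$$\mu(C)\ge\nu(C)-\eta,\qquad \mu(C^c)\le\nu(C^c)+\eta\qquad(C\in\mathcal C).\tag{2}$$
Consequently, for every monotone metric, $\theta^+$ is the supremum of $\theta(\nu,P_{S,Y}-\nu)$ over measures $\nu\le P_{S,Y}$ that satisfy (1) with $\eta=0$.

For example, suppose $l=u=\pi$. Write $K_1(s)$ for the mass of member cases above $s$, and $K_0(t)$ for the mass of member controls at or below $t$. Then
$$\mathrm{AUC}_1^+=\sup\left\{\frac{\int K_1\,dK_0}{K_1(-\infty)K_0(\infty)}:\ K_1(s)+K_0(t)\le h_\pi(C(s,t))\ \ \forall s,t,\quad K_1(-\infty)+K_0(\infty)=E\pi\right\}.$$
The constraints with $s\ne t$ tie different points of the ROC curve to a single labeling.

With $\eta=0$, passing from $\nu$ to $\mu$ preserves the cell masses. Published group prevalences, which Wastvedt et al. use, can therefore be added as constraints without losing sharpness.

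The proof uses the greedy principle for polymatroids (Edmonds, 1970; Frank and Tardos, 1988), and $\mathcal C$ plays a role like that of a core-determining class (Galichon and Henry, 2011). The slack $\eta$ passes from (1) to (2) without amplification, which is what permits inference.

### 3.2 Confidence intervals without group labels

Take an i.i.d. test sample of size $n$. Independently of it, choose a finite family $\mathcal B$ of sets of covariate values that contains $\emptyset$ and is closed under complements. Put
$$\varepsilon=\sqrt{\log(14|\mathcal B|/\alpha)/(2n)}.$$

Let $\mathcal X$ be the set of labelings $x\in\{0,1\}^n$ that have all four cell counts at least $np/2$ and satisfy
$$\sum_{Z_i\in B}l(Z_i)-n\varepsilon\ \le\ \sum_{Z_i\in B}x_i\ \le\ \sum_{Z_i\in B}u(Z_i)+n\varepsilon\qquad(B\in\mathcal B).\tag{3}$$
These are multiaccuracy constraints in the sense of Hébert-Johnson et al. (2018). Write $\Gamma_x$ for the empirical labeled law of $x$, and report
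$$I_\theta=\Big[\min_{x\in\mathcal X}\theta(\Gamma_x)-3L\varepsilon,\ \max_{x\in\mathcal X}\theta(\Gamma_x)+3L\varepsilon\Big].$$

To measure the quality of $\mathcal B$, let
$$\Psi_v(B,C)=E[v(Z)1_B(Z)+1_C1_{B^c}(Z)].$$
Over all sets $B$, its minimum is $h_v(C)$, attained at $B=\{q_C>v\}$. The *regret* is
$$R=\sup_{C,v}\ \min_{B\in\mathcal B}\{\Psi_v(B,C)-h_v(C)\},$$
where $v\in\{l,u\}$ and $C$ ranges over $\mathcal C$ and its complements.

**Theorem 2.** Suppose Assumption 1 holds, the true law $\Gamma_0$ has cell masses at least $p$, and $\varepsilon\le p/2$. With probability at least $1-\alpha$, the following hold simultaneously for every $L$-regular metric.

(a) $\theta(\Gamma_0)\in I_\theta$.

(b) If every compatible law has cell masses at least $p$, then
$$I_\theta\subset[\theta^--L(R+11\varepsilon),\ \theta^++L(R+11\varepsilon)].$$

As in Ji et al., a working model affects the width of the interval but never its validity. Here the guarantee also covers nonlinear metrics, and it holds at all thresholds at once. A threshold may therefore be chosen after seeing the audit.

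In practice, one fits estimates $\hat q_C$ on separate data, which requires no group labels. Take a grid of thresholds whose cells have probability at most $\zeta$, and generate $\mathcal B$ from the sets $\{\hat q_C>v\}$ for grid sets $C$ and their complements. Then
$$R\le4\zeta+\max_C E|\hat q_C-q_C|.$$
If also $|\hat q_C-q_C|\le\delta$ and $P(0<|q_C-v|\le\delta)\le c\delta$ for those sets, then $R\le4\zeta+c\delta^2$. Thus a grid with $\zeta\asymp1/n$ and an error $\delta\asymp n^{-1/4}$ give excess width $O(L\sqrt{\log n/n})$.

### 3.3 Computing the bounds for the AUC

Maximizing the AUC is an indefinite quadratic problem in $n$ binary labels. Both of the computations below reduce to the following special form.

**Definition 2.** A *pairing* consists of $M$ disjoint case–control pairs, each containing exactly one member, together with fixed labels for everyone else.

**Theorem 3.** Let $\theta$ be $\mathrm{AUC}_1$ or $\mathrm{AUC}_1-\mathrm{AUC}_0$.

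(a) Consider $n$ people with distinct scores, divided into strata with a known number of members in each. The largest and smallest values of $\theta$ over all consistent labelings can be computed exactly in time $n^{O(\log^2n)}$. The same holds if the number of member cases is prescribed.

(b) In the setting of Theorem 2, with rational inputs, one can compute in time $\mathrm{poly}(n,|\mathcal B|)+n^{O(\log^2n)}$ an interval satisfying both of its conclusions for $\theta$. In conclusion (b), $R+11\varepsilon$ is replaced by an absolute constant times $R+\varepsilon$.

The proof splits the pairs into two sides that interact bilinearly. Given a candidate solution on one side, we guess $O(\log n)$ cut points and totals on the other side, and then sort. Guessing and linearizing is familiar from approximation schemes (Arora, Karger and Karpinski, 1999; Nonner, 2016). Here the optimality of the unknown solution forces one guess to *halve* the remaining first-order loss, so $O(\log n)$ rounds give the exact answer.

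The constants in Theorem 3 are far too large for direct use. The following shortcut is practical.

**Proposition 1.** Fix a pairing and the cell counts $n_{ay}$ of $(A,Y)=(a,y)$. One sort produces a labeling whose $\mathrm{AUC}_1$ is within $M^2/(4n_{11}n_{10})$ of the maximum. For the AUC gap, the error is at most
$$\frac{M^2}{4}\left|\frac1{n_{11}n_{10}}-\frac1{n_{01}n_{00}}\right|.$$

The error is quadratic in the number of ambiguous pairs. For example, it is at most $0.01$ for $\mathrm{AUC}_1$ when $M\le0.2\sqrt{n_{11}n_{10}}$. Using the sort in Theorem 3(b), and adding this error to the limit, preserves coverage and takes polynomial time.

Monotonicity is essential. A closely related question about the same quadratic quantities is intractable.

**Proposition 2.** Given a pairing, the number of member cases and a rational $\tau$, it is NP-complete to decide whether some labeling has both $\mathrm{AUC}_1\ge\tau$ and $\mathrm{AUC}_0\ge\tau$.

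## 4. Worked example

Consider two equally large strata, each half cases and half controls.

- In the first, everyone is a member. Cases score near 2 and controls near 3.
- In the second, half are members. Cases score near 4 and controls near 1.

If a fraction $x$ of the second stratum's cases are members, then so is a fraction $1-x$ of its controls. Hence
$$\mathrm{AUC}_1=\frac{1+x-x^2}{2+x-x^2}.$$
The sharp interval is $[1/2,\,5/9]$. Probability weighting sets $x=1/2$ and returns the most favorable value.

At $x=1$, the ROC curve equals $1/2$ throughout $(0,1)$. At $x=0$, it equals 0 below a false positive rate of $1/2$ and equals 1 above it. Integrating pointwise sharp ROC bounds therefore gives an interval containing $[1/4,\,3/4]$. That interval cannot rule out an AUC of 0.7, whereas the sharp bounds show that the score is barely better than chance for this group.

## 5. Discussion

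Imputed group probabilities support sharp conclusions about a whole risk score. Theorem 1 identifies what the proxies reveal, Theorem 2 adds finite-sample inference, and Theorem 3 settles the computation for the AUC in quasi-polynomial time.

The results have several limits. We compare a group with its complement. With more groups, each group's own bounds remain sharp, but subtracting two of them may be conservative. Assumption 1 cannot be checked without labels, so auditors should report several choices of $l$ and $u$. We have not optimized the dependence on $p$, which matters for small groups, and we report no simulations or data analysis. We leave open whether the exact AUC bounds can be computed in polynomial time.

## Supporting information

### Web Appendix A: Proof of Theorem 1

Let $\mathcal W$ be the set of measurable $w(S,Y,Z)\in[0,1]$ with $l\le E[w\mid Z]\le u$. It is convex and weakly compact in $L^2(P)$. The compatible measures are exactly $\mu_w(\cdot)=E[w1_{\cdot}]$ for $w\in\mathcal W$.

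Conditioning on $Z$ gives
$$\mu_w(C)\le h_u(C),\qquad \mu_w(C^c)\ge E(l-q_C)_+=El-h_l(C).$$
So (2) implies (1).

Now assume (1). By compactness it suffices to satisfy finitely many of the inequalities (2). Each has the form $\int f\,d(\mu_w-\nu)\ge-\eta$, with $f=1_C$ or $f=-1_{C^c}$. By the minimax theorem, it suffices to find, for each convex combination $g$ of these functions, some $w$ with $\int g\,d(\mu_w-\nu)\ge-\eta$.

Let $\lambda$ be the total weight on terms of the form $1_C$. The function $g$ takes finitely many values in $[\lambda-1,\lambda]$. Each set $C_t=\{g>t\}$ belongs to $\mathcal C$, and
$$g=\int_0^\lambda1_{C_t}\,dt-\int_{\lambda-1}^01_{C_t^c}\,dt.$$

Let $k(z)$ be the median of $l(z)$, $q_{C_0}(z)$ and $u(z)$. Given $Z=z$, let $w$ select mass $k(z)$ in decreasing order of $g$, using a fraction of the last level. Then $w\in\mathcal W$ and $E[w1_{C_t}\mid Z]=\min(k,q_{C_t})$.

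- For $t\ge0$, this equals $\min(u,q_{C_t})$, because either $k=u$ or $q_{C_t}\le q_{C_0}\le k<u$.
- For $t<0$, we have $E[w1_{C_t^c}\mid Z]=(k-q_{C_t})_+=(l-q_{C_t})_+$, because either $k=l$ or $l<k\le q_{C_0}\le q_{C_t}$.

Thus $\mu_w(C_t)=h_u(C_t)$ for $t\ge0$, and $\mu_w(C_t^c)=El-h_l(C_t)$ for $t<0$. Integrating (1) over $t$ gives the required inequality.

Finally, when $\eta=0$ and $\nu\le P_{S,Y}$, (2) says that $\Delta$ vanishes from $(\nu,P_{S,Y}-\nu)$ to a compatible law. This proves the last assertion. ∎

### Web Appendix B: Proof of Theorem 2

Write $P_n$ for the empirical measure. Let $\mathcal E$ be the event that (3) holds for the true labels and that $|P_n-P|\le\varepsilon$ on each of the following, for all $B\in\mathcal B$ and all $a,y,t$:

- the events $\{A=a,Y=y,S\le t\}$;
- the events $\{Z\in B,Y=y,S\le t\}$;
- the functions $u1_B$ and $l1_B$.

We use Hoeffding's inequality, applied conditionally on the $Z_i$ for (3). We also use the bound $\Pr(\sup|F_n-F|>\varepsilon)\le2e^{-2n\varepsilon^2}$ for empirical distribution functions (Massart, 1990). Together they give
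$$\Pr(\mathcal E^c)\le(10|\mathcal B|+8)e^{-2n\varepsilon^2}\le\alpha.$$
On $\mathcal E$, the deviation is at most $3\varepsilon$ for $C$ or $C^c$ intersected with $\{Z\in B\}$ or with $\{A=a\}$.

**(a)** On $\mathcal E$, the true label vector lies in $\mathcal X$. Its empirical law is within $3\varepsilon$ of $\Gamma_0$ in $\Delta$, in both orders. Regularity gives the claim.

**(b)** Let $x\in\mathcal X$, and let $\nu$ be its empirical member measure. Write $x(\cdot)$ for the number of members in a set and $|\cdot|$ for the number of people. For every $B\in\mathcal B$,
$$\nu(C)\le\{x(B)+|C\setminus B|\}/n\le\Psi_u(B,C)+5\varepsilon,$$
$$\nu(C^c)\ge\{x(B)-|C\cap B|\}/n\ge El-\Psi_l(B^c,C)-5\varepsilon.$$
So (1) holds with $\eta=R+5\varepsilon$. Theorem 1 supplies a compatible $\Gamma'$ with $\Delta(\Gamma_x,\Gamma')\le\eta+3\varepsilon$, where the extra $3\varepsilon$ accounts for the nonmember measure. Hence $\theta(\Gamma_x)\le\theta^++L(R+8\varepsilon)$. Reflecting the score gives the lower limit. ∎

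*Constants in Table 1.* If $\Delta(\Gamma,\Gamma')=\eta$, the cell masses differ by at most $\eta$. After normalization, the survival function of member cases and the distribution function of member controls each decrease by at most $2\eta/(p/2)$. Replacing these two distributions one at a time lowers the AUC by at most $8\eta/p$. Nonmembers are treated in the same way.

*Regret bounds.* For $B=\{\hat q_C>v\}$, the difference $\Psi_v(B,C)-h_v(C)$ is the expectation of $|q_C-v|$ over the event where $B$ and $\{q_C>v\}$ disagree. On that event, $|q_C-v|\le|\hat q_C-q_C|$. Moving $C$ to the grid changes each of $\Psi_v$ and $h_v$ by at most $2\zeta$.

### Web Appendix C: Proof of Theorem 3(a)

#### C.1 Reduction to a pairing

Consider a stratum with $N$ members. By monotonicity, we may assume that its members are its $k$ highest cases and its $N-k$ lowest controls, where $k$ lies in its feasible range $[k_-,k_+]$.

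For $k_-<k\le k_+$, pair the $k$th highest case with the $(N-k+1)$th lowest control. Fix the $k_-$ highest cases and the $N-k_+$ lowest controls as members, and fix all other unpaired people as nonmembers.

Every labeling of this pairing has $N$ members in the stratum, and all the labelings just described occur. It therefore suffices to solve the problem for pairings.

#### C.2 Reduction to a bilinear problem

Let pair $i$ have case score $s_i$ and control score $t_i$. Set $x_i=1$ when its case is the member. Enumerate $m=\sum x_i$, which fixes the cell counts.

The metric is now a positive multiple of $Q=\omega_1U_1-\omega_0U_0$. Here $U_a$ counts correctly ordered case–control couples in group $a$, and $\omega_1,\omega_0$ are integers in $[0,n^2]$. Thus
$$Q(x)=\text{const}+\sum_i\varphi_ix_i+\gamma\sum_{i,j}x_ix_j1(s_i>t_j),\tag{4}$$
with integer coefficients of size $n^{O(1)}$.

Replace $Q$ by $(M^2+1)Q+\sum_i\mathrm{rank}(s_i)x_i$, keeping the same notation. A maximizer $x^*$ of the new objective also maximizes the old one.

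Say that $i$ *dominates* $j$ if $s_i>s_j$ and $t_i>t_j$. In that case, moving a 1 from $j$ to $i$ gives the members a higher case and a lower control, and does the reverse for nonmembers. This strictly increases $Q$. Hence:

$$\text{no pair with }x^*_i=0\text{ dominates a pair with }x^*_j=1.\tag{5}$$

Choose $c$ just above $\max\{\min(s_i,t_i):x_i^*=0\}$, or below all scores if this set is empty. Pairs with both scores above $c$ have $x^*=1$. By (5), pairs with both scores below $c$ have $x^*=0$. The remaining pairs form two sides,
$$I=\{i:s_i>c>t_i\},\qquad J=\{j:s_j<c<t_j\}.$$
Enumerate $c$ and the sums of $x^*$ over $I$ and over $J$. From now on, $x$ and $y$ denote binary vectors on $I$ and $J$ with these sums, and $(x^*,y^*)$ is the optimum.

Give $i\in I$ the coordinates $(a_i,b_i)=(-t_i,s_i)$, and give $j\in J$ the coordinates $(a_j,b_j)=(-s_j,t_j)$. On either side, domination means smaller $a$ and larger $b$. The indicator in (4) is constant on $I\times I$ and on $J\times J$, so
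$$Q=\text{const}+\phi\cdot x+\psi\cdot y+\gamma x^\top\kappa y,\qquad\kappa_{ij}=1(a_i>a_j)+1(b_i>b_j).$$
The two sides are symmetric: exchanging them replaces $\kappa$ by $2-\kappa^\top$, which changes only the sign of $\gamma$ and the constant.

Put $g(y)=\phi+\gamma\kappa y$. Its entries are distinct integers, because they are congruent to distinct ranks modulo $M^2+1$. The vector $x^*$ selects the largest entries of $g^*=g(y^*)$. Choose $\lambda$ separating the selected entries from the others, and set $c_i=|g_i^*-\lambda|$. Define
$$\mathrm{cost}(x)=g^*\cdot(x^*-x)=\sum_{i:\,x_i\ne x_i^*}c_i.$$
This is an integer of size $n^{O(1)}$, and it vanishes only at $x^*$. Define $d_j$ and $\mathrm{cost}(y)$ in the same way on $J$. Optimality of $(x^*,y^*)$ says that, for all $x$ and $y$,
$$\gamma(x-x^*)^\top\kappa(y-y^*)\le\mathrm{cost}(x)+\mathrm{cost}(y).\tag{6}$$

**Lemma 1.** Given $y$, one can list $n^{O(\log n)}$ vectors $x$, in time $n^{O(\log n)}$, of which at least one satisfies $\mathrm{cost}(x)\le\mathrm{cost}(y)/2$.

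Start from any $y$ and apply the lemma alternately to the two sides, following every branch. After $O(\log n)$ rounds, some branch has both costs below 1 and therefore equals $(x^*,y^*)$. All branches are feasible, so the best one is optimal. The total time is $n^{O(\log^2n)}$. It remains to prove the lemma.

#### C.3 Proof of Lemma 1

**The list.** Choose $O(\log n)$ cuts on each axis from among the coordinates of $J$. They divide $I$ into grid cells. Guess the number of ones of $x^*$ in each cell, and in each cell select that many largest entries of $g(y)$.

Only $O(\log n)$ numbers need to be guessed. Along an antidiagonal of the grid, each cell dominates all later cells. By (5), the total on that antidiagonal determines its cell counts. So the list has $n^{O(\log n)}$ entries. We show that a good choice of cuts exists.

**Swaps.** Let $D=\{j:y_j\ne y_j^*\}$, and give $j\in D$ the sign $y_j-y_j^*$. The two signs are equally frequent. If $D=\emptyset$ or $\gamma=0$, sorting without cuts returns $x^*$, so assume otherwise.

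Order the values $d_j$, $j\in D$, as $d_{(1)}\ge d_{(2)}\ge\cdots$, extended by zeros. Their sum is $\mathrm{cost}(y)$.

Let $x$ be the output for the correct cell counts. Within each cell, match the indices $i$ with $(x_i,x_i^*)=(1,0)$ to the indices $i'$ with $(x_{i'},x^*_{i'})=(0,1)$. Let $\rho_a$ count the $j\in D$ with $a_j$ between $a_i$ and $a_{i'}$, and define $\rho_b$ similarly. Since $g_i(y)>g_{i'}(y)$,
$$0<c_i+c_{i'}=g^*_{i'}-g^*_i\le|\gamma|(\rho_a+\rho_b).$$

For $r\in\{1,2,4,\dots\}$, call any $(i,i')$ with $x_i^*=0$ and $x_{i'}^*=1$ an *$(a,r)$-swap* if
$$r\le\rho_a<2r,\qquad\rho_b<2r,\qquad c_i+c_{i'}\le4r|\gamma|.$$
Define $(b,r)$-swaps symmetrically. Every matched couple is a swap of one of these types.

Fix the type $(a,r)$. Place lines $e_1<e_2<\cdots$ at the $a$-coordinates of the $r$th, $2r$th, and subsequent elements of $D$ in increasing order. Each swap crosses some line. A swap crossing $e_\ell$ lies strictly between $e_{\ell-2}$ and $e_{\ell+2}$, where missing lines are taken to be $\pm\infty$.

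For each line, take the largest number of disjoint swaps that cross it. Order these numbers as $N_{(1)}\ge N_{(2)}\ge\cdots$, extended by zeros.

**Claim.** For every integer $k\ge64$,
$$|\gamma|\,k\,N_{(84k)}\le8\,d_{(kr)}.\tag{7}$$

*Proof.* Put $N=N_{(84k)}$ and $T=kr$, and assume $N>0$. We construct a perturbation to which (6) applies.

*Step 1: order the swaps.* Among the $84k$ leading lines, select $21k$ whose indices are congruent modulo 4. Take $N$ disjoint swaps at each. Swaps at different selected lines have disjoint $a$-intervals.

Write $[b_-(\sigma),b_+(\sigma)]$ for the $b$-interval of a swap $\sigma$. Suppose $\sigma$ is at an earlier line than $\sigma'$. Applying (5) to the zero of $\sigma$ and the one of $\sigma'$ gives $b_-(\sigma)<b_+(\sigma')$.

Define $\beta(\sigma)$ as the maximum of $b_-$ over $\sigma$ and all swaps at earlier selected lines. Then $\beta(\sigma)$ lies in the $b$-interval of $\sigma$, and $\beta$ is nondecreasing from each line to the next.

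For a swap $\sigma$ at line $e$, set
$$\tilde\kappa_{\sigma j}=1(e>a_j)+1(\beta(\sigma)>b_j).$$
Either index $i$ of $\sigma$ satisfies
$$\sum_{j\in D}|\kappa_{ij}-\tilde\kappa_{\sigma j}|\le4r.\tag{8}$$

*Step 2: choose the changes on $J$.* Divide the selected lines into seven consecutive blocks of $3k$ lines. In each block, match the $kN$ swaps at the first $k$ lines with the $kN$ swaps at the last $k$ lines.

At least $4T$ elements of $D$ lie in the half-open interval from the block's $k$th line to its $(2k+1)$th line. At least $2T$ of them share a sign. Keep four blocks for which this sign is the same, say $\tau$.

Exclude the $T$ costliest elements of $D$. In each kept block, we can still choose a set $D_1$ of $T$ elements of sign $\tau$ from that interval. There are at least $8T$ elements of sign $\tau$, and hence at least $8T$ of sign $-\tau$. So we can also choose one set $D_2$ of $T$ elements of sign $-\tau$ that were not excluded. All chosen elements have $d_j\le d_{(T)}$.

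*Step 3: choose a block.* For a matched couple $(\sigma,\sigma')$, with $\sigma$ earlier, let $v_j=\tilde\kappa_{\sigma'j}-\tilde\kappa_{\sigma j}$. Then $v_j\ge0$ for all $j$, and $v_j\ge1$ on that block's $D_1$.

If we take one couple from each of the four blocks, their values $v_j$ sum to at most 2, because both $e$ and $\beta$ are ordered. Therefore, in some block, the average of $\sum_{j\in D_2}v_j$ over its $kN$ couples is at most $T/2$. Use this block.

*Step 4: perturb.* Let $y'=y^*+\tau(1_{D_1}-1_{D_2})$. This vector is feasible and has cost at most $2Td_{(T)}$.

Form $x'$ from $x^*$ by treating each couple as follows. If $\tau\gamma>0$, switch on the zero of the later swap and switch off the one of the earlier swap. If $\tau\gamma<0$, switch on the zero of the earlier swap and switch off the one of the later swap. Then $x'$ is feasible and has cost at most $8r|\gamma|kN$.

By Step 3 and (8),
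$$\gamma(x'-x^*)^\top\kappa(y'-y^*)\ge|\gamma|kN\,(T-T/2-8r).$$
So (6) gives $|\gamma|kN(T/2-16r)\le2Td_{(T)}$. Since $k\ge64$, we have $16r\le T/4$, and (7) follows. ∎

The claim also holds for $(b,r)$-swaps. The only change is in Step 1, where (5) is applied to the one of $\sigma$ and the zero of $\sigma'$.

**The cuts.** Let $K=21505$. For every type, use as cuts its $84K$ leading lines, or all of its lines if there are fewer. This gives $O(\log n)$ cuts.

Matched couples in $x$ are disjoint and cross no cut. So the number of type $(a,r)$ is at most
$$\sum_{\ell>84K}N_{(\ell)}\le84\sum_{k\ge K}N_{(84k)}.$$
By (7), their total cost is at most
$$2688\sum_{k\ge K}\frac{r\,d_{(kr)}}k\ \le\ 2688\sum_{T>(K-1)r}\frac rT\,d_{(T)}.$$
The last inequality uses $d_{(kr)}\le d_{(T)}$ and $1/k\le r/T$ for $(k-1)r<T\le kr$.

For fixed $T$, the powers of two below $T/(K-1)$ sum to at most $2T/(K-1)$. Summing over $r$ and over both axes gives
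$$\mathrm{cost}(x)\le\frac{10752}{K-1}\,\mathrm{cost}(y)=\frac12\,\mathrm{cost}(y).$$
This proves Lemma 1 and Theorem 3(a). ∎

### Web Appendix D: Proof of Theorem 3(b)

We replace $\mathcal X$ by one pairing for each possible number $N$ of members. Rank the $n_1$ sample cases from the top and the $n_0$ controls from the bottom. Let $C_{ij}$ consist of the first $i$ cases and the first $j$ controls. Call an array on these sets *admissible* if it is nondecreasing and submodular, meaning that $G(C\cap C')+G(C\cup C')\le G(C)+G(C')$.

**Step 1: an almost admissible bound.** Every $x\in\mathcal X$ with $N$ members satisfies $x(C)\le\hat G(C)$, where
$$\hat G(C)=n\varepsilon+\min_{B\in\mathcal B}\min\Big\{\sum_{Z_i\in B}u(Z_i)+|C\setminus B|,\ \ N-\sum_{Z_i\in B}l(Z_i)+|C\cap B|\Big\}.$$
On $\mathcal E$, the estimates of Web Appendix B give $|\hat G(C)/n-H(C)|\le R+5\varepsilon$ for all $C\in\mathcal C$, where
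$$H(C)=\min\{h_u(C),\ N/n-El+h_l(C)\}.$$

The function $H$ is nondecreasing and submodular. Each $h_v$ has these properties, by concavity of $\min(v,\cdot)$. When the two branches of the minimum are mixed, we use
$$h_u(C)-h_u(C\cap C')\ge h_l(C\cup C')-h_l(C').$$
Given $Z$, the two sides are $\min\{d,(u-q_{C\cap C'})_+\}$ and $\min\{d,(l-q_{C'})_+\}$, with $d=q_{C\setminus C'}$. This proves the inequality.

**Step 2: project and round.** By linear programming, find an admissible array $G_0$ nearest to $\hat G$ in the maximum norm. On $\mathcal E$, the distance is at most $n(R+5\varepsilon)$.

Every admissible array $G$ can be written as
$$G(i,j)=G(0,0)+\rho\{(i',j'):i'\le i\text{ or }j'\le j\},\tag{9}$$
where $\rho$ is a nonnegative measure on $\{1,\dots,n_1,\infty\}\times\{1,\dots,n_0,\infty\}$. Its masses at finite points are the negatives of the mixed differences of $G$. Its masses at $(i,\infty)$ and $(\infty,j)$ are the increments of $G$ along $j=n_0$ and $i=n_1$, respectively. Conversely, every array of the form (9) is admissible.

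For $G_0$, the total mass is $O(n)$. Order this mass by $i'$ and cut it into strips of mass $\lceil\sqrt n\rceil$, discarding the remainder. Within each strip, order the mass by $j'$ and collapse each successive unit to one of its points.

A set in (9) splits at most one strip in the $i'$ direction, and each other strip contributes an error of at most 1. After rounding $G_0(0,0)$, we obtain an integer admissible array $G_1$ within $O(\sqrt n)$ of $G_0$.

Put $G_2=G_1+\lceil\max(\hat G-G_1)\rceil$. Then $G_2\ge\hat G$, and on $\mathcal E$,
$$G_2\le nH+O(n(R+\varepsilon)).\tag{10}$$

**Step 3: extract a pairing.** Discard $N$ if $G_2(0,0)<0$. Otherwise reset $G_2(0,0)$ to 0, which preserves admissibility and (10). Define
$$G(C)=\min\Big\{N,\ \min_{C'\subset C}\big[G_2(C')+|C\setminus C'|\big]\Big\},$$
where $C'$ ranges over the sets $C_{ij}$. Discard $N$ if $G(n_1,n_0)<N$.

The inner minimum is submodular, as one sees by taking the union and intersection of two minimizers. It is nondecreasing, as one sees by intersecting a minimizer with the smaller set. Truncation at $N$ preserves both properties. So $G$ is integer and admissible, vanishes at $(0,0)$, and has increments at most 1.

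Every $x\in\mathcal X$ with $N$ members satisfies $x(C)\le G(C)$. In particular, its value of $N$ is not discarded.

In the representation (9) of $G$, the measure $\rho$ consists of $N$ unit atoms. Since the increments are at most 1, each person occurs in at most one atom. Treat atoms $(i,j)$ as pairs, and atoms with an infinite coordinate as fixed members. Everyone else is a fixed nonmember.

**Step 4: coverage and accuracy.** Let $x\in\mathcal X$ have $N$ members. Allow each member to be assigned to any atom that contains a person with the same outcome and an equal or smaller rank.

A set of members whose largest case rank is $i$ and largest control rank is $j$ has at most $x(C_{ij})\le G(i,j)$ elements. Exactly $G(i,j)$ atoms are available to it. Hall's theorem therefore gives a bijection between members and atoms. This yields a labeling $x'$ of the pairing with $\Delta(\Gamma_x,\Gamma_{x'})=0$.

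Use Web Appendix C to maximize $\theta$ over all these pairings, subject to cell counts of at least $np/2$, and add $3L\varepsilon$. The result is at least the upper limit of $I_\theta$, which gives coverage.

Conversely, every labeling of these pairings satisfies $x(C)\le G(C)\le G_2(C)$. By (10), it satisfies (1) on $\mathcal E$ with $\eta=O(R+\varepsilon)$. The end of the proof of Theorem 2(b) now gives the accuracy bound. Reflection gives the lower limit. ∎

### Web Appendix E: Proofs of the propositions

**Proposition 1.** Write $\theta$ in the form (4). The coefficient $\gamma$ is then $-1/(n_{11}n_{10})$ for $\mathrm{AUC}_1$, and $1/(n_{01}n_{00})-1/(n_{11}n_{10})$ for the gap. On $\sum x_i=m$, the quadratic term differs from
$$\gamma\sum_{i,j}(x_i-\tfrac12)(x_j-\tfrac12)\{1(s_i>t_j)-\tfrac12\}$$
by an affine function. The displayed expression has absolute value at most $|\gamma|M^2/8$. Maximizing the affine part of $\theta$ by sorting therefore loses at most $|\gamma|M^2/4$. ∎

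**Proposition 2.** Membership in NP is clear. Deciding whether an interval graph has a cut with at least $k$ edges is NP-complete (Adhikary et al., 2023).

Represent such a graph by $n$ intervals $[t_i,s_i]$ with distinct endpoints, and place four disjoint copies from left to right. Make each interval a pair with case score $s_i$ and control score $t_i$. Prescribe $2n$ member cases.

For two intervals, $1(s_i>t_j)+1(s_j>t_i)$ equals 2 if they intersect and 1 otherwise. Hence
$$U_1+U_0=4n^2+\mathrm{cut}(x).$$
Put $\tau=1/2+k/(2n^2)$. If both AUCs are at least $\tau$, then $\mathrm{cut}(x)\ge4k$, so one copy has a cut of size at least $k$.

Conversely, given such a cut $X$, label the four copies by $X,X^c,X^c,X$. This has $2n$ member cases. The contributions to $U_1-U_0$ within copies cancel. If $m_1,\dots,m_4$ are the numbers of ones in the four copies, the contributions between copies sum to $n(3m_4+m_3-m_2-3m_1)=0$. So $U_1=U_0$, and both AUCs are at least $\tau$. ∎
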